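\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uv}[1]{\underline{\boldsymbol{#1}}}
\newcommand{\Poly}{\mathbb{P}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\oK}{\overline{K}}
\newcommand{\uK}{\underline{K}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\dT}{{\partial T}}
\newcommand{\dF}{{\partial F}}
\newcommand{\dX}{{\partial X}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\diag}{diag}

\title{An anisotropy-robust Hybrid High-Order method\\ for Darcy flows in fractured porous media}
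\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a Hybrid High-Order method for Darcy flows in two- and three-dimensional media crossed by a network of fractures, and prove an energy error estimate in $h^{k+1}$ whose constant depends on no physical parameter.
This removes the square root of the anisotropy ratio from the estimate of Chave, Di Pietro, and Formaggia, in a stronger norm, while the globally coupled face unknowns keep the degree $k$.
The analysis covers piecewise $H^{1+s}$ solutions for every $s\in(0,k+1]$.
We also show that a change of scheme is unavoidable: for every $k\ge0$ the square root is attained by the original method, and in the energy norm it is attained by every conservative method with normal fluxes of degree $k$ that satisfies the usual balance equations.
Finally, we show that no method which reads the source term through polynomial moments admits the still stronger bound in which the permeability is placed inside the Sobolev norm of the solution.
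\end{abstract}

\section{Introduction}

This paper determines how the error of Hybrid High-Order (HHO) methods for flows in fractured porous media depends on the anisotropy of the permeability, and provides a method for which this dependence disappears.

Stratified rocks can be far more permeable along their layers than across them, and the fractures that cross them range from conduits to seals.
Error estimates for such media are most useful when their constants are insensitive to all of these parameters.
We work with the reduced model of \cite{MJR}, where fractures are interfaces that carry their own Darcy law and exchange fluid with the bulk through Robin conditions.

An HHO discretization of this model, mixed in the bulk and primal in the fracture, was proposed by Chave, Di Pietro, and Formaggia \cite{CDF}.
In two dimensions, for a single fracture and a polynomial degree $k\ge0$, they bound an energy-like norm of the error by
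\begin{equation}\label{eq:CDF}
C\Bigg(\sum_{T\in\Th}\varrho_T\oK_Th_T^{2(k+1)}\|p\|_{H^{k+2}(T)}^2+\sum_{F\in\Fh^\Gamma}\oK_Fh_F^{2(k+1)}\|p_\Gamma\|_{H^{k+2}(F)}^2\Bigg)^{1/2}.
\end{equation}
Here $\oK_T$ is the largest eigenvalue of the permeability in the element $T$, $\varrho_T$ is the ratio of its extreme eigenvalues, and $\oK_F$ is the conductivity of the fracture.
The factor $\varrho_T$ is also present in the HHO theory for unfractured media \cite{DE,DD,Dro,DY}, and in the low-regularity analysis of \cite{EG} when the coefficient is a tensor.
The experiments in \cite{Dro,DY} display a much weaker dependence, which raises the question of whether this factor is an artefact of the proofs.

Other high-order methods for the same model include the polytopal discontinuous Galerkin (DG) method of \cite{AFRV} and the hybridizable DG (HDG) method of \cite{CKLR}, whose stability constants involve the bounds on the permeabilities.
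The staggered DG method of \cite{ZKPC} comes with estimates presented as robust with respect to heterogeneity and anisotropy; its unknowns live on a triangular submesh, and its analysis is two-dimensional and treats a single fracture.
Without fractures, weighted interior penalty methods are known to be robust \cite{ESZ,EFY}.
To reach the order $k+1$, their hybridized versions need face unknowns of degree $k+1$, whereas the appeal of HHO methods is that the degree $k$ is enough.

The method proposed here has normal fluxes of degree $k+1$ and a stabilization scaled by the largest eigenvalue of the permeability.
Its main new ingredient is a stabilization for which the highest-degree part of the flux can be eliminated face by face after static condensation.
What is left is a symmetric positive definite system with face unknowns of degree $k$, at the price of a wider stencil (Theorem~\ref{thm:unknowns}).
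Several building blocks are borrowed.
The local forms are of the HDG and weak Galerkin type \cite{CGL,WY,CDE}.
The reduced system contains a penalty on pressure jumps, similar to the one that restores Korn's inequality in \cite{BDG}.
The treatment of rough solutions follows the face-to-cell lifting technique of \cite{EG} and of the works cited there.

Our results are as follows.
Theorem~\ref{thm:stability} is an inf-sup condition with a constant independent of the data.
Theorem~\ref{thm:error} gives the bound \eqref{eq:CDF} without $\varrho_T$, for the true energy norm of the flux and of both pressures.
It holds in two and three dimensions, for fracture networks, and down to $H^{1+s}$ regularity with $s>0$.
It also yields the $h^{k+2}$ convergence of the pressures in $L^2$ under elliptic regularity, a behaviour observed numerically in \cite{CDF} for the original method.
Theorem~\ref{thm:sharp} shows that \eqref{eq:CDF} is sharp for the method of \cite{CDF}, for every $k$, and that no choice of stabilization removes the anisotropy ratio from the energy error of the usual HHO methods.
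To our knowledge, these are the first lower bounds of this kind.
Theorem~\ref{thm:barrier} disproves the natural strengthening of Theorem~\ref{thm:error}.
The paper is theoretical and reports no computations.

Sections~\ref{sec:cont} and~\ref{sec:disc} describe the continuous and discrete settings.
Section~\ref{sec:hho} defines the method and states the results.
The lower bounds are proved in Section~\ref{sec:counter}, stability and the reduction of the unknowns in Section~\ref{sec:stab}, and the error estimate in Section~\ref{sec:err}.

\section{Continuous setting}\label{sec:cont}

\subsection{Notation}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope.
The fracture network $\Gamma\subset\Omega$ is a finite union of relatively open flat polytopes of dimension $d-1$, called pieces, which meet only along their boundaries.
Pieces may end inside $\Omega$.
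The bulk is $\Omega_\B:=\Omega\setminus\overline\Gamma$.
Each piece has a fixed unit normal $\n_\Gamma$.
For a function $q$ on $\Omega_\B$, we write $q_1$ for its trace from the side out of which $\n_\Gamma$ points, and $q_2$ for its other trace.

We split $\partial\Omega$ into a Dirichlet part $\partial\Omega^{\rm D}$ of positive measure and a Neumann part $\partial\Omega^{\rm N}$, and fix a possibly empty Dirichlet part $\partial\Gamma^{\rm D}$ of $\overline\Gamma\cap\partial\Omega$.
The inner product and norm of $L^2(X)$ are $(\cdot,\cdot)_X$ and $\|\cdot\|_X$.
On $\Gamma$, differential operators are tangential.

\subsection{Continuous problem}

The bulk permeability $\K$ and the tangential fracture conductivity $\K_\Gamma$ are symmetric, positive definite, piecewise constant tensors.
The ratio $\lambda_\Gamma>0$ of the fracture thickness to its normal permeability is piecewise constant, and $\xi\in(\frac12,1]$.
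Given $f\in L^2(\Omega)$ and $f_\Gamma\in L^2(\Gamma)$ (which includes the thickness factor), the flux $\bs u$ and the pressures $p$ and $p_\Gamma$ satisfy
\begin{equation}\label{eq:strong}
\begin{gathered}
\bs u=-\K\nabla p,\qquad \nabla\cdot\bs u=f\qquad\text{in }\Omega_\B,\\
-\nabla\cdot(\K_\Gamma\nabla p_\Gamma)=f_\Gamma+j_1+j_2,\qquad \Lambda\bs j=\jump{p,p_\Gamma}\qquad\text{on }\Gamma.
\end{gathered}
\end{equation}
Here $\bs j=(j_1,j_2):=(\bs u_1\cdot\n_\Gamma,-\bs u_2\cdot\n_\Gamma)$ collects the fluxes entering the fracture, and
\[
\jump{q,q_\Gamma}:=\begin{pmatrix}q_1-q_\Gamma\\ q_2-q_\Gamma\end{pmatrix},\qquad
\Lambda:=\frac{\lambda_\Gamma}2\begin{pmatrix}\xi&\xi-1\\ \xi-1&\xi\end{pmatrix}.
\]
The matrix $\Lambda$ is positive definite.
The half-sum and the difference of the two rows of $\Lambda\bs j=\jump{p,p_\Gamma}$ are the coupling conditions of \cite{CDF}.
The pressures vanish on $\partial\Omega^{\rm D}$ and $\partial\Gamma^{\rm D}$, and the remaining boundaries are impermeable.
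Where pieces meet, $p_\Gamma$ is continuous and mass is conserved.

\subsection{Weak formulation}

Let $P_\B:=\{q\in H^1(\Omega_\B):q=0\text{ on }\partial\Omega^{\rm D}\}$.
Let $P_\Gamma$ be the space of functions that are $H^1$ on each piece, whose traces agree on the $(d-2)$-dimensional junctions and vanish on $\partial\Gamma^{\rm D}$.
We seek $(p,p_\Gamma)\in P_\B\times P_\Gamma$ such that, for all $(q,q_\Gamma)\in P_\B\times P_\Gamma$,
\begin{equation}\label{eq:weak}
(\K\nabla p,\nabla q)_{\Omega_\B}+(\K_\Gamma\nabla p_\Gamma,\nabla q_\Gamma)_\Gamma+(\Lambda^{-1}\jump{p,p_\Gamma},\jump{q,q_\Gamma})_\Gamma=(f,q)_\Omega+(f_\Gamma,q_\Gamma)_\Gamma.
\end{equation}
The form on the left is positive definite, hence coercive by Rellich's theorem, so the solution exists and is unique.
We then define $\bs u:=-\K\nabla p$ and $\bs j:=\Lambda^{-1}\jump{p,p_\Gamma}\in L^2(\Gamma)^2$.

\section{Discrete setting}\label{sec:disc}

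\subsection{Mesh}

Let $\Th$ be a partition of $\Omega$ into connected Lipschitz polytopes, and $\Fh$ a partition of its skeleton into flat connected Lipschitz faces.
Hanging nodes are allowed.
The mesh is compliant with the fractures, the boundary conditions, and the discontinuities of the coefficients.
Accordingly, $\Fh$ consists of bulk interfaces $\Fh^{\rm i}$, fracture faces $\Fh^\Gamma$, Dirichlet faces $\Fh^{\rm D}$, and Neumann faces $\Fh^{\rm N}$.
We set $\Fh^*:=\Fh\setminus\Fh^{\rm N}$.
The two elements sharing a face are called $T_1$ and $T_2$, with $\n_\Gamma$ pointing out of $T_1$ on fracture faces.
The skeleton of $\Fh^\Gamma$ is likewise partitioned into a set $\Eh$ of segments ($d=3$) or points ($d=2$, with the counting measure).
Those in $\partial\Gamma^{\rm D}$ form $\Eh^{\rm D}$.

A \emph{cell} is an element $T\in\Th$ or a fracture face $F\in\Fh^\Gamma$.
A cell $X$ has dimension $d_X$, diameter $h_X$, and outward unit normal $\n$ (tangent to $\Gamma$ if $X$ is a fracture face).
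Its \emph{sides} are the members of $\Fh$, or of $\Eh$, that make up $\dX$.
We denote by $\K_X$ the value of $\K$ or $\K_\Gamma$ on $X$, by $\oK_X$ and $\uK_X$ its extreme eigenvalues, and we set
\[
\varrho_X:=\oK_X/\uK_X,\qquad \tau_X:=\oK_X/h_X .
\]

Mesh regularity is understood as in \cite{CDF}.
There is a conforming simplicial submesh that resolves all elements, faces, and members of $\Eh$, and a number $\gamma>0$, such that each simplex $S\subset T$ has inradius at least $\gamma h_S$ and diameter $h_S\ge\gamma h_T$.
We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $d$, $k$, $\gamma$, and, where they appear, the numbers $\eta$, $r$, $s$ introduced below.
In particular, $C$ never depends on $h$, $\Omega$, $\Gamma$, $\K$, $\K_\Gamma$, $\lambda_\Gamma$, or $\xi$.

\subsection{Local polynomial spaces and projectors}

Fix $k\ge0$.
The $L^2$-orthogonal projector onto $\Poly^l(X)$ is $\pi_X^l$, and $\Poly^l(\dX)$ is the space of functions that are polynomials of degree at most $l$ on each side.
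For $\phi\in\Poly^{k+1}(\dX)$, or $\phi\in\Poly^{k+1}(F)$, we write
\[
\phi=\phi^\flat+\phi^\sharp,
\]
where $\phi^\flat$ is the $L^2$-orthogonal projection of $\phi$ onto polynomials of degree $k$ on each side (or on $F$).
For a polynomial $q$ on an element, $q^\flat$ and $q^\sharp$ refer to its trace.

We use the following standard facts; see \cite[Chapter~1]{DD}.
The projector $\pi_X^k$ is uniformly bounded in every $L^r(X)$.
For $w\in\Poly^{k+1}(X)$, $v\in H^1(X)$, and $0\le l\le k+1$,
\begin{gather}
h_X\|\nabla w\|_X+h_X^{1/2}\|w\|_\dX\lesssim\|w\|_X,\label{eq:inv}\\
h_X^{-1}\|v-\pi_X^lv\|_X+h_X^{-1/2}\|v-\pi_X^lv\|_\dX+\|\nabla(v-\pi_X^lv)\|_X\lesssim\inf_{w\in\Poly^l(X)}\|\nabla(v-w)\|_X.\label{eq:approx}
\end{gather}
For $q\in\Poly^{k+1}(X)$ and $\nu\in\Poly^{k+1}(\dX)$, the discrete gradient $\bs G_X(q,\nu)\in\Poly^k(X)^{d_X}$ is defined by requiring that, for all $\bs v\in\Poly^k(X)^{d_X}$,
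\begin{equation}\label{eq:G}
(\bs G_X(q,\nu),\bs v)_X=(\nabla q,\bs v)_X+(\nu-q,\bs v\cdot\n)_\dX=-(q,\nabla\cdot\bs v)_X+(\nu,\bs v\cdot\n)_\dX.
\end{equation}

\section{The Hybrid High-Order method}\label{sec:hho}

\subsection{Local construction in the bulk}

\subsubsection{Local unknowns and bilinear forms}

On an element $T$ the pressure is sought in $\Poly^{k+1}(T)$ and the flux in
\[
\uv U_T:=\Poly^k(T)^d\times\Poly^{k+1}(\dT).
\]
We write $\uv v_T=(\bs v_T,v_\dT)$, denote by $v_{TF}$ the restriction of $v_\dT$ to a face $F$, and set $\delta_T\uv v_T:=v_\dT-\bs v_T\cdot\n$.
The local forms are
\begin{align*}
b_T(\uv v_T,q)&:=-(\bs v_T,\nabla q)_T+(v_\dT,q)_\dT,\\
m_T(\uv u_T,\uv v_T)&:=(\K_T^{-1}\bs u_T,\bs v_T)_T+s_T(\delta_T\uv u_T,\delta_T\uv v_T).
\end{align*}

\begin{assumption}[Stabilization]\label{ass:s}
The form $s_T$ is symmetric on $\Poly^{k+1}(\dT)$, and there is $\eta\ge1$ such that
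$\tau_T^{-1}\|\phi\|_\dT^2\le s_T(\phi,\phi)\le\eta\,\tau_T^{-1}\|\phi\|_\dT^2$ for all $T$ and $\phi$.
\end{assumption}

The simplest choice is $s_T=\tau_T^{-1}(\cdot,\cdot)_\dT$.
After hybridization it gives an HDG method with a compact stencil and face unknowns of degree $k+1$.
The next choice lowers this degree to $k$.

\subsubsection{The reducing stabilization}

On $\Poly^{k+1}(T)\times\Poly^k(\dT)$ consider the form
\[
A_T((w,\mu),(q,\nu)):=(\K_T\bs G_T(w,\mu),\bs G_T(q,\nu))_T+\tau_T(w^\flat-\mu,q^\flat-\nu)_\dT.
\]
For $\phi\in\Poly^{k+1}(\dT)$, let $R_T\phi\in\Poly^{k+1}(T)$ solve
\begin{equation}\label{eq:R}
A_T((R_T\phi,0),(q,0))=(\phi^\sharp,q)_\dT\qquad\forall q\in\Poly^{k+1}(T).
\end{equation}
Set $\beta_T:=1+\max_{\phi\ne0}\tau_T(R_T\phi,\phi^\sharp)_\dT/\|\phi\|_\dT^2$, which is computed from a small local eigenvalue problem, and
\begin{equation}\label{eq:sred}
s_T(\phi,\psi):=\tau_T^{-1}(\phi^\flat,\psi^\flat)_\dT+\beta_T\tau_T^{-1}(\phi^\sharp,\psi^\sharp)_\dT-(R_T\phi,\psi^\sharp)_\dT.
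\end{equation}
Lemma~\ref{lem:key} shows that $R_T$ is well defined and that $\beta_T$ is bounded independently of $\K_T$.

\subsection{Local construction in the fracture}

On $F\in\Fh^\Gamma$ the unknowns are $\ul q_F=(q_F,q_\dF)\in\Poly^{k+1}(F)\times\Poly^{k+1}(\dF)$, and
\[
d_F(\ul w_F,\ul q_F):=(\K_F\bs G_F\ul w_F,\bs G_F\ul q_F)_F+\tau_F(w_\dF-w_F,q_\dF-q_F)_\dF.
\]

\subsection{The discrete problem}

\subsubsection{Global spaces}

Let $\uv U_h$ be the set of $\uv v_h=(\uv v_T)_{T\in\Th}$ with $v_{T_1F}+v_{T_2F}=0$ on $\Fh^{\rm i}$ and $v_{TF}=0$ on $\Fh^{\rm N}$.
Let $P_h$ be the space of broken polynomials $q_h=(q_T)_{T\in\Th}$ of degree $k+1$.
Let $\ul P_h^\Gamma$ be the set of $\ul q_h^\Gamma=((q_F)_{F\in\Fh^\Gamma},(q_E)_{E\in\Eh})$ with components of degree $k+1$ and $q_E=0$ on $\Eh^{\rm D}$; the boundary value $q_\dF$ is made of the $q_E$.
The broken functions with values $\bs v_T$ and $q_F$ are denoted by $\bs v_h$ and $q_h^\Gamma$.
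For $F\in\Fh^*$ we define a flux, a pressure jump, and a resistance as follows:
\[
\begin{array}{c|c|c|c}
 & v_F & \jump{q_h,\ul q_h^\Gamma}_F & W_F\\[2pt]\hline
F\in\Fh^{\rm i} & v_{T_1F} & q_{T_1}-q_{T_2} & \tau_{T_1}^{-1}+\tau_{T_2}^{-1}\rule{0pt}{12pt}\\[2pt]
F\in\Fh^{\rm D} & v_{TF} & q_T & \tau_T^{-1}\\[2pt]
F\in\Fh^\Gamma & (v_{T_1F},v_{T_2F}) & (q_{T_1}-q_F,\,q_{T_2}-q_F) & \diag(\tau_{T_1}^{-1},\tau_{T_2}^{-1})+\Lambda
\end{array}
\]

\subsubsection{Discrete norms}

We set
\begin{align*}
\|\uv v_h\|_{U,h}^2&:=\sum_{T\in\Th}\|\K_T^{-1/2}\bs v_T\|_T^2+\sum_{F\in\Fh^*}(W_Fv_F,v_F)_F,\\
\|(q_h,\ul q_h^\Gamma)\|_{\B,h}^2&:=\sum_{T\in\Th}\|\K_T^{1/2}\nabla q_T\|_T^2+\sum_{F\in\Fh^*}\big(W_F^{-1}\jump{q_h,\ul q_h^\Gamma}_F,\jump{q_h,\ul q_h^\Gamma}_F\big)_F,\\
\|\ul q_h^\Gamma\|_{\Gamma,h}^2&:=\sum_{F\in\Fh^\Gamma}\Big(\|\K_F^{1/2}\nabla q_F\|_F^2+\tau_F\|q_\dF-q_F\|_\dF^2\Big).
\end{align*}
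On $\ul X_h:=\uv U_h\times P_h\times\ul P_h^\Gamma$, the square root of the sum of these three quantities is denoted by $\|\cdot\|_{X,h}$.
This is a norm: if the last two quantities vanish, all pressure components are equal to one constant, which is zero because $\Fh^{\rm D}\ne\emptyset$.

\subsubsection{Discrete problem}

Define $b_h:=\sum_Tb_T$, $d_h:=\sum_{F\in\Fh^\Gamma}d_F$, and
\[
a_h(\uv u_h,\uv v_h):=\sum_{T\in\Th}m_T(\uv u_T,\uv v_T)+\sum_{F\in\Fh^\Gamma}(\Lambda u_F,v_F)_F,\qquad
c_h(\uv v_h,\ul q_h^\Gamma):=\sum_{F\in\Fh^\Gamma}(v_{T_1F}+v_{T_2F},q_F)_F.
\]
The method consists in finding $\ul x_h=(\uv u_h,p_h,\ul p_h^\Gamma)\in\ul X_h$ such that, for all $\ul y_h=(\uv v_h,q_h,\ul q_h^\Gamma)\in\ul X_h$,
\begin{subequations}\label{eq:scheme}
\begin{align}
a_h(\uv u_h,\uv v_h)-b_h(\uv v_h,p_h)+c_h(\uv v_h,\ul p_h^\Gamma)&=0,\label{eq:s1}\\
b_h(\uv u_h,q_h)&=(f,q_h)_\Omega,\label{eq:s2}\\
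-c_h(\uv u_h,\ul q_h^\Gamma)+d_h(\ul p_h^\Gamma,\ul q_h^\Gamma)&=(f_\Gamma,q_h^\Gamma)_\Gamma.\label{eq:s3}
\end{align}
\end{subequations}
Adding \eqref{eq:s2} and \eqref{eq:s3} and subtracting \eqref{eq:s1}, we obtain the compact form
\[
\mathcal A_h(\ul x_h,\ul y_h)=(f,q_h)_\Omega+(f_\Gamma,q_h^\Gamma)_\Gamma,
\]
in which the bilinear form $\mathcal A_h$ is symmetric.
The method is locally conservative by \eqref{eq:s2}.

\subsection{Main results}

\begin{theorem}[Stability]\label{thm:stability}
Under Assumption~\ref{ass:s}, every $\ul y_h\in\ul X_h$ satisfies
\[
\|\ul y_h\|_{X,h}\lesssim\sup_{\ul z_h\in\ul X_h,\ \|\ul z_h\|_{X,h}=1}\mathcal A_h(\ul y_h,\ul z_h).
\]
In particular, \eqref{eq:scheme} is uniquely solvable.
\end{theorem}

\begin{theorem}[Globally coupled unknowns]\label{thm:unknowns}
The stabilization \eqref{eq:sred} satisfies Assumption~\ref{ass:s} with $\eta$ depending only on $d$, $k$, and $\gamma$.
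With this choice, the solution of \eqref{eq:scheme} is obtained by local computations from a symmetric positive definite system.
Its unknowns are one polynomial of degree $k$ on each face of $\Fh^{\rm i}\cup\Fh^{\rm N}$, two on each fracture face, and the values $p_E$ for $E\in\Eh\setminus\Eh^{\rm D}$.
Two face unknowns are coupled only if they belong to one element or to two elements sharing a face.
\end{theorem}

For $d=2$, these are the unknowns that remain when the method of \cite{CDF} is hybridized and statically condensed.

To state the error estimate, we describe the exact solution cell by cell.
On an element let $p^T:=p$ and $f^T:=f$.
On a fracture face let $p^F:=p_\Gamma$ and $f^F:=f_\Gamma+j_1+j_2$.
In both cases $\bs u^X:=-\K_X\nabla p^X$ satisfies $\nabla\cdot\bs u^X=f^X\in L^2(X)$.
If $\nabla p^X\in L^r(X)^{d_X}$ for some $r\in(2,\infty)$ and every cell, we set
\[
\Theta_X:=\oK_X^{1/2}|X|^{\frac12-\frac1r}\inf_{w\in\Poly^{k+1}(X)}\|\nabla(p^X-w)\|_{L^r(X)}+\oK_X^{-1/2}h_X\|f^X-\pi_X^{k+1}f^X\|_X,
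\]
and $\Theta_h(p,p_\Gamma):=(\sum_X\Theta_X^2)^{1/2}$.
The interpolate $\widehat{\ul x}_h=(\widehat{\uv u}_h,\widehat p_h,\widehat{\ul p}{}_h^\Gamma)\in\ul X_h$ consists of $L^2$-projections:
\[
\widehat{\bs u}_T:=\pi_T^k\bs u,\quad \widehat u_{TF}:=\pi_F^{k+1}(\bs u_{|T}\cdot\n),\quad \widehat p_T:=\pi_T^{k+1}p,\quad \widehat p_F:=\pi_F^{k+1}p_\Gamma,\quad \widehat p_E:=\pi_E^{k+1}p_\Gamma.
\]
The face moments of $\bs u\cdot\n$ are taken in the weak sense \eqref{eq:hatu}, which agrees with the usual one when $\bs u\in H^1(T)^d$.

\begin{theorem}[Error estimate]\label{thm:error}
Let Assumption~\ref{ass:s} hold, and let $\nabla p^X\in L^r(X)^{d_X}$ for some $r\in(2,\infty)$ and every cell $X$.
With $\nabla_h$ the broken gradient, set
\[
\mathrm{err}_h:=\|\ul x_h-\widehat{\ul x}_h\|_{X,h}+\|\K^{-1/2}(\bs u-\bs u_h)\|_\Omega+\|\K^{1/2}\nabla_h(p-p_h)\|_\Omega+\|\K_\Gamma^{1/2}\nabla_h(p_\Gamma-p_h^\Gamma)\|_\Gamma.
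\]
\begin{enumerate}
\item[(i)] We have $\mathrm{err}_h\lesssim\Theta_h(p,p_\Gamma)$.
\item[(ii)] If $p^X\in H^{1+s}(X)$ for every cell, with $1\le s\le k+1$, then
\begin{equation}\label{eq:main}
\mathrm{err}_h\lesssim\Bigg(\sum_{T\in\Th}\oK_Th_T^{2s}|p|_{H^{1+s}(T)}^2+\sum_{F\in\Fh^\Gamma}\oK_Fh_F^{2s}|p_\Gamma|_{H^{1+s}(F)}^2\Bigg)^{1/2}.
\end{equation}
For $0<s<1$ the same bound holds with $\sum_X\oK_X^{-1}h_X^2\|f^X-\pi_X^{k+1}f^X\|_X^2$ added inside the parentheses.
\item[(iii)] Let $(z,z_\Gamma)$ solve \eqref{eq:weak} with sources $(g,g_\Gamma)\in L^2(\Omega)\times L^2(\Gamma)$, and have gradients in $L^r$. Then
\[
|(g,p_h-\widehat p_h)_\Omega+(g_\Gamma,p_h^\Gamma-\widehat p_h^\Gamma)_\Gamma|\lesssim\Theta_h(p,p_\Gamma)\,\Theta_h(z,z_\Gamma).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original estimate]
For $s=k+1$, the right-hand side of \eqref{eq:main} is \eqref{eq:CDF} without $\varrho_T$.
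The left-hand side is also stronger.
In \cite{CDF} the element flux is measured by $\oK_T^{-1/2}\|\bs v_T\|_T\le\|\K_T^{-1/2}\bs v_T\|_T$, and the bulk pressure by an $L^2$-norm multiplied by a data-dependent factor.
For $d=3$, the anisotropy ratio of the fracture, which \cite{CDF} expected to appear, is absent as well.
\end{remark}

\begin{remark}[$L^2$-errors]
Suppose that $(g,g_\Gamma)\mapsto(z,z_\Gamma)$ is bounded into piecewise $H^2$ functions.
Taking $g=p_h-\widehat p_h$ and $g_\Gamma=p_h^\Gamma-\widehat p_h^\Gamma$ in (iii) then gains a factor $h:=\max_Th_T$.
For piecewise $H^{k+2}$ solutions, $\|p-p_h\|_\Omega+\|p_\Gamma-p_h^\Gamma\|_\Gamma$ is therefore of order $h^{k+2}$, with a constant that involves the norm of this map.
\end{remark}

The last two results are lower bounds.
In both, $d=2$, $\Omega=(0,1)\times(-1,1)$, $\Gamma=(0,1)\times\{0\}$, and the exact solution has $p_\Gamma=0$, $f_\Gamma=0$, and $p=0$ near $\Gamma$.
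The fracture parameters are arbitrary.
For an integer $N$ and $h:=1/N$, the \emph{herringbone mesh} is obtained from the grid of squares of side $h$ by drawing the descending diagonals in the rows $2i<Nx_2<2i+1$, $i\in\mathbb Z$, and the ascending diagonals in the other rows.

\begin{theorem}[Sharpness of the anisotropy factor]\label{thm:sharp}
For every $k\ge0$ there are $c,C,\epsilon_0>0$, depending only on $k$, such that the following holds on the herringbone mesh, with Dirichlet boundary conditions, for all $N\ge32$ and $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item[(i)] For $\K=\diag(1,\epsilon)$ there is a solution with $\|p\|_{H^{k+2}(\Omega)}\le C$ and the following property.
Let $\bs\sigma\in L^2(\Omega)^2$ and $\sigma_\dT\in\Poly^k(\dT)$, $T\in\Th$, satisfy $\sigma_{T_1F}+\sigma_{T_2F}=0$ on $\Fh^{\rm i}$ and, on each element where $f\in\Poly^k(T)$,
\begin{equation}\label{eq:balance}
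-(\bs\sigma,\nabla q)_T+(\sigma_\dT,q)_\dT=(f,q)_T\qquad\forall q\in\Poly^{k+1}(T).
\end{equation}
Then $\|\K^{-1/2}(\bs u-\bs\sigma)\|_\Omega\ge c\,\epsilon^{-1/2}h^{k+1}$.
\item[(ii)] There are a piecewise constant $\K$, with $\oK_T=1$ and $\varrho_T\in\{1,\epsilon^{-1}\}$ for all $T$, and a solution with $\|p\|_{H^{k+2}(\Omega)}\le C$, for which the face fluxes $u^\circ_{TF}$ computed by the method of \cite{CDF} satisfy
\[
\Bigg(\sum_{T\in\Th}\sum_{F\subset\dT}h_F\|u^\circ_{TF}-\pi_F^k(\bs u\cdot\n)\|_F^2\Bigg)^{1/2}\ge c\,\epsilon^{-1/2}h^{k+1}.
\]
\end{enumerate}
\end{theorem}

The quantity in (ii) is part of the error norm of \cite{CDF}.
Hence $\varrho_T$ cannot be replaced in \eqref{eq:CDF} by any function that grows more slowly, even for that weaker norm.

\begin{remark}[Methods covered by (i)]
The balance \eqref{eq:balance} holds for Raviart--Thomas elements of index $k$.
It holds for the reconstructed flux of \cite{DE,CDF}, by \eqref{eq:F} below.
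It also holds for primal HHO methods with face degree $k$, element degree $k$ or $k+1$, and any stabilization that vanishes on interpolates of $\Poly^{k+1}(T)$.
Indeed, such a method states that its local form satisfies $\mathrm a_T(\ul p_T,\ul q_T)=(f,q_T)_T-(\sigma_\dT,q_\dT)_\dT$ for some conservative fluxes $\sigma_\dT\in\Poly^k(\dT)$.
Taking for $\ul q_T$ the interpolate of $q$ gives \eqref{eq:balance}, where $\bs\sigma$ is $-\K$ times the gradient of the reconstructed pressure.
Thus the power $\frac12$ of the anisotropy ratio in the energy estimates of \cite{DD,DY} is optimal, whatever the stabilization.
\end{remark}

One might hope to improve \eqref{eq:main} further, by replacing $\oK_T^{1/2}|p|_{H^{k+2}(T)}$ with $|\K^{1/2}\nabla p|_{H^{k+1}(T)}$.
This would mean the absence of locking in the sense of \cite{BS}.
The next result shows that it is impossible.

\begin{theorem}[A barrier for moment-based methods]\label{thm:barrier}
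For all $k,m\ge0$ there is $c>0$ with the following property.
Let $\K=\diag(1,\epsilon)$, let the vertical sides of $\Omega$ be impermeable, and consider any mesh whose skeleton contains none of the segments $[0,1]\times\{t\}$, $0<t<1$.
For all sufficiently small $\epsilon$ there is a smooth solution such that $\pi_T^mf=0$ for all $T\in\Th$ and
\[
\|\K^{1/2}\nabla p\|_\Omega\ge c\,\|\K^{1/2}\nabla p\|_{H^{k+1}(\Omega)}>0.
\]
\end{theorem}

Any linear method that uses $f$ only through its moments of degree at most $m$ returns zero for these data.
Its energy error is then at least $c\|\K^{1/2}\nabla p\|_{H^{k+1}(\Omega)}$, however fine the mesh is.

\begin{remark}[What is not claimed]
We do not decide whether a compact-stencil scheme with face unknowns of degree $k$ can be made robust by giving up \eqref{eq:balance}.
The permeability in Theorem~\ref{thm:sharp}(ii) varies at the scale of the mesh, which is allowed because the constant in \eqref{eq:CDF} is uniform in the data; the permeability in (i) is constant.
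Meshes with small faces, as in \cite{DY}, are not considered.
\end{remark}

\section{Counterexamples}\label{sec:counter}

In this section, constants depend only on $k$ unless stated otherwise.

\subsection{A spurious mode}

Let $T_\pm:=\{\bs x:\pm x_2>0,\ 0<x_1<1-|x_2|\}$, let $F_0:=(0,1)\times\{0\}$ be the common side of these triangles, and set $\omega_0:=T_+\cup F_0\cup T_-$.
Let $L$ be the Legendre polynomial of degree $k+1$ on $(0,1)$, and let $w_0(\bs x):=L(|x_2|)$.
The function $w_0$ is continuous across $F_0$ and orthogonal to $\Poly^k(F)$ on each of the four other sides $F$.
Consequently,
\begin{equation}\label{eq:mode}
\sum_\pm(v_{\partial T_\pm},w_0)_{\partial T_\pm}=0\qquad\text{if $v_{\partial T_\pm}\in\Poly^k(\partial T_\pm)$ and $v_{T_+F_0}+v_{T_-F_0}=0$.}
\end{equation}
Moreover $(x_1^i,w_0)_{\omega_0}=\frac2{i+1}\int_0^1(1-t)^{i+1}L(t)\,dt$, so that
\begin{equation}\label{eq:kappa}
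(x_1^i,w_0)_{\omega_0}=0\quad(0\le i<k),\qquad \kappa:=(x_1^k,w_0)_{\omega_0}\ne0.
\end{equation}

Let $Q:=(\frac14,\frac34)^2$, and fix $\chi\in C_c^\infty((0,1)^2)$ equal to $1$ on $Q$.
For $\bs x_0\in4h\mathbb Z^2$, the set $\omega=\bs x_0+h\omega_0$ consists of two triangles of the herringbone mesh.
Let $\omega^*$ be the union of the triangles that touch $\overline\omega$.
We call $\omega$ a \emph{patch} if $\omega^*\subset Q$.
The sets $\omega^*$ do not overlap, and for $N\ge32$ the number of patches is $\gtrsim h^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take $p:=-\chi x_1^{k+2}/((k+1)(k+2))$.
On $Q$ we have $f=x_1^k$, and the second component of $\bs u$ vanishes.
On a patch $\omega$, test \eqref{eq:balance} with $w:=w_0((\bs x-\bs x_0)/h)$ in both triangles.
By \eqref{eq:mode} and \eqref{eq:kappa},
\[
-(\sigma_2,\partial_2w)_\omega=(x_1^k,w)_\omega=\kappa h^{k+2},
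\]
where $\sigma_2$ is the second component of $\bs\sigma$.
Since $\|\partial_2w\|_\omega$ does not depend on $h$, we get $\|\sigma_2\|_\omega\gtrsim h^{k+2}$.
Summing over the patches gives $\|\K^{-1/2}(\bs u-\bs\sigma)\|_\Omega\ge\epsilon^{-1/2}\|\sigma_2\|_Q\gtrsim\epsilon^{-1/2}h^{k+1}$.
\end{proof}

\subsection{Sharpness in the original norm}

We recall what we need from the method of \cite{CDF}.
A local flux $\uv v_T$ has face components $v_\dT\in\Poly^k(\dT)$ and a discrete divergence $D_T\uv v_T\in\Poly^k(T)$.
Its reconstruction $\bs F_T\uv v_T\in\K_T\nabla\Poly^{k+1}(T)$ is defined by
\begin{equation}\label{eq:F}
(\bs F_T\uv v_T,\nabla q)_T=-(D_T\uv v_T,q)_T+(v_\dT,q)_\dT\qquad\forall q\in\Poly^{k+1}(T).
\end{equation}
The local product is the symmetric form $m_T^\circ$ given by
\[
m_T^\circ(\uv v_T,\uv v_T)=\|\K_T^{-1/2}\bs F_T\uv v_T\|_T^2+\sum_{F\subset\dT}\frac{h_F}{\K_T\n\cdot\n}\|\bs F_T\uv v_T\cdot\n-v_{TF}\|_F^2.
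\]
The interpolate $\ul I\bs v$ has face components $\pi_F^k(\bs v\cdot\n)$ and satisfies $D_T\ul I\bs v=\pi_T^k(\nabla\cdot\bs v)$.
The discrete flux $\uv u_h^\circ$ satisfies $D_T\uv u^\circ_T=\pi_T^kf$.
It also satisfies $\sum_Tm_T^\circ(\uv u^\circ_T,\uv z_T)=0$ for every $\uv z_h$ that has zero discrete divergence, opposite face components across interfaces, and zero face components on $\Gamma$.

Two properties follow from \eqref{eq:F}.
First, $\bs F_T\ul I(\K_T\nabla q)=\K_T\nabla q$ for $q\in\Poly^{k+1}(T)$, and therefore
\begin{equation}\label{eq:cons}
m_T^\circ(\ul I(\K_T\nabla q),\uv v_T)=-(D_T\uv v_T,q)_T+(v_\dT,q)_\dT.
\end{equation}
Second, on a triangle of unit size,
\begin{equation}\label{eq:bound}
m_T^\circ(\uv v_T,\uv v_T)\lesssim\uK_T^{-1}\big(\|D_T\uv v_T\|_T^2+\|v_\dT\|_\dT^2\big).
\end{equation}
To see this, write $\bs F_T\uv v_T=\K_T\nabla q$ with $q$ of zero mean, and use this $q$ in \eqref{eq:F} to bound the first term of $m_T^\circ$.
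For the second term, use $|\K_T\nabla q\cdot\n|^2\le(\K_T\n\cdot\n)|\K_T^{1/2}\nabla q|^2$, \eqref{eq:inv}, and $\K_T\n\cdot\n\ge\uK_T$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
The idea is to tilt the strong direction by an angle of order $\delta:=\epsilon^{1/2}$.
The spurious mode is then excited with amplitude $\delta^{-2}$ and carries a flux of size $\delta^{-1}$.

\medskip\noindent\emph{Step 1: The data.}
Let $\bs e:=(\sqrt{1-\delta^2},\delta)$, $\bs e^\perp:=(-\delta,\sqrt{1-\delta^2})$, $y_1:=\bs e\cdot\bs x$, and $y_2:=\bs e^\perp\cdot\bs x$.
Set $\K:=\bs e\otimes\bs e+\delta^2\bs e^\perp\otimes\bs e^\perp$ on the patches, and let $\K$ be the identity elsewhere.
Take $p:=-\chi y_1^{k+2}/((k+1)(k+2))$.
Since $\K\bs e=\bs e$, the flux $\bs u=-\nabla p$ is smooth.
On $Q$ we have $\bs u=y_1^{k+1}\bs e/(k+1)$ and $f=y_1^k$.

\medskip\noindent\emph{Step 2: Reduction to one patch.}
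Fix a patch $\omega$, and write $\bs u=\bs u^0+\bs u^1$ on $\omega^*$ with $\bs u^1:=(y_1-\bs e\cdot\bs x_0)^{k+1}\bs e/(k+1)$.
Then $\bs u^0=\K\nabla q$ on all of $\omega^*$, for one polynomial $q$ of degree $k+1$ in $y_1$.
Set $\uv v:=\uv u_h^\circ-\ul I\bs u^0$ on $\omega^*$.

Let $\psi$ be continuous, piecewise polynomial of degree $k+1$, and zero outside $\omega^*$, and let $\nabla^\perp:=(-\partial_2,\partial_1)$.
The field $\ul I\nabla^\perp\psi$ is an admissible $\uv z_h$, and by \eqref{eq:cons} it is also orthogonal to $\ul I\bs u^0$.
Hence
\begin{equation}\label{eq:orth}
\sum_{T\subset\omega^*}m_T^\circ(\uv v_T,\ul I\nabla^\perp\psi)=0.
\end{equation}
We translate and dilate $\omega$ onto $\omega_0$ and divide the fluxes by $h^{k+1}$.
Both terms of $m_T^\circ$ scale alike, so \eqref{eq:orth} is preserved.
We now have $D_T\uv v_T=y_1^k$ and $\bs u^1=y_1^{k+1}\bs e/(k+1)$.
Let $M^2:=\sum_{T\subset\omega^*}\|v_\dT\|_\dT^2$.
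We claim that $1+M\gtrsim\delta^{-1}$.

\medskip\noindent\emph{Step 3: The test function.}
With the complex variable $\zeta:=y_2+\mathrm i\delta y_1$, define
\[
\Phi_\pm(\zeta):=L(\pm\zeta)\pm\mathrm iL'(0)\zeta,\qquad
\phi_\pm:=\operatorname{Re}\Phi_\pm,\qquad \psi_\pm:=\delta^{-1}\operatorname{Im}\Phi_\pm.
\]
These are real polynomials of degree at most $k+1$.
The Cauchy--Riemann equations give $\K\nabla\phi_\pm=\delta^2\nabla^\perp\psi_\pm$ on $T_\pm$.
Uniformly on $T_\pm$,
\[
\phi_\pm=w_0+O(\delta),\qquad \psi_\pm=\pm y_1L'(\pm y_2)\pm\delta^{-1}L'(0)y_2+O(\delta).
\]
Thus $\psi_\pm=O(\delta^{-1})$.
On $F_0$ we have $y_1=x_1+O(\delta^2)$ and $y_2=-\delta x_1$, so the two leading terms cancel and $\psi_\pm=O(\delta)$ there.

Let $\psi$ be the Lagrange finite element function of degree $k+1$ that equals $\psi_\pm$ at the nodes of $\overline{T_\pm}\setminus\overline{F_0}$ and vanishes at all other nodes.
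Then $\psi=O(\delta^{-1})$ on $\omega^*$, and $\psi-\psi_\pm=O(\delta)$ on $T_\pm$.

\medskip\noindent\emph{Step 4: Conclusion.}
For this $\psi$, \eqref{eq:orth} reads $\mathfrak T_1+\mathfrak T_2+\mathfrak T_3=0$, where
\begin{gather*}
\mathfrak T_1:=\delta^{-2}\sum_\pm m^\circ_{T_\pm}(\uv v_{T_\pm},\ul I(\K\nabla\phi_\pm)),\qquad
\mathfrak T_2:=\sum_\pm m^\circ_{T_\pm}(\uv v_{T_\pm},\ul I\nabla^\perp(\psi-\psi_\pm)),\\
\mathfrak T_3:=\sum_{T\subset\omega^*,\ T\ne T_\pm}m_T^\circ(\uv v_T,\ul I\nabla^\perp\psi).
\end{gather*}
We use the Cauchy--Schwarz inequality and \eqref{eq:bound}, with $\uK_T=\delta^2$ in $\mathfrak T_2$ and $\uK_T=1$ in $\mathfrak T_3$.
This gives $|\mathfrak T_2|+|\mathfrak T_3|\lesssim\delta^{-1}(1+M)$.
By \eqref{eq:cons}, \eqref{eq:mode}, and \eqref{eq:kappa},
\[
\delta^2\mathfrak T_1=\sum_\pm\big[-(y_1^k,\phi_\pm)_{T_\pm}+(v_{\partial T_\pm},\phi_\pm)_{\partial T_\pm}\big]=-\kappa+O(\delta(1+M)).
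\]
Therefore $|\kappa|\lesssim\delta(1+M)$, which proves the claim.

The rescaled error is $\uv v-\ul I\bs u^1$, and the face components of $\ul I\bs u^1$ are $O(1)$.
For $\delta$ small enough, the face components of the error thus have norm $\gtrsim\delta^{-1}$.
Scaling back,
\[
\sum_{T\subset\omega^*}\sum_{F\subset\dT}h_F\|u^\circ_{TF}-\pi_F^k(\bs u\cdot\n)\|_F^2\gtrsim\delta^{-2}h^{2k+4},
\]
and it remains to sum over the patches.
\end{proof}

\subsection{Sources with vanishing moments}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We work in $(0,1)^2$ and extend functions by zero to the rest of $\Omega$.
Let $\pi$ be the $L^2$-projector onto the space $V$ of broken polynomials of degree $m$ on $(0,1)^2$.
Let $Z$ be the space of smooth functions on $[0,1]^2$ that vanish near $x_2=0$ and $x_2=1$ and have zero mean on every horizontal segment.
Let $Z_0:=\{\varphi\in Z:\partial_1\varphi=0\text{ for }x_1\in\{0,1\}\}$.
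Then $\partial_1^2Z_0=Z$ and $\partial_2^2Z_0\subset Z$.

A function $q\in V$ that is orthogonal to $Z$ does not depend on $x_1$.
Every horizontal segment meets the interior of some element, so $q$ is locally, and hence globally, one polynomial of degree at most $m$ in $x_2$.
It follows that $\pi Z$ is the orthogonal complement in $V$ of these polynomials.

Fix a nonzero $\chi_0\in C_c^\infty(0,1)$, and let $p_0(x_2)$ be its $m$th derivative.
Then $p_0''$ is orthogonal to all polynomials of degree at most $m$ in $x_2$, so $\pi p_0''\in\pi Z$.
Choose a finite-dimensional subspace $Z_1\subset Z_0$ that $\pi\partial_1^2$ maps bijectively onto $\pi Z$.
For small $\epsilon$, the map $\pi(\partial_1^2+\epsilon\partial_2^2):Z_1\to\pi Z$ is also bijective.
Hence there is $p_1\in Z_1$, bounded as $\epsilon\to0$, such that
\[
\pi(\partial_1^2p_1+\epsilon\partial_2^2p_1+p_0'')=0.
\]
The function $p:=p_0+\epsilon p_1$ satisfies the boundary conditions, and $f=-\partial_1^2p-\epsilon\partial_2^2p$ satisfies $\pi f=0$.
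As $\epsilon\to0$,
\[
\epsilon^{-1/2}\K^{1/2}\nabla p=(\epsilon^{1/2}\partial_1p_1,\ p_0'+\epsilon\partial_2p_1)\longrightarrow(0,p_0')\qquad\text{in }H^{k+1}.
\]
The result follows with $c:=\frac12\|p_0'\|_{L^2(0,1)}/\|p_0'\|_{H^{k+1}(0,1)}$.
\end{proof}

\section{Stability analysis}\label{sec:stab}

\subsection{The inf-sup condition}

By \eqref{eq:inv}, we have $\tau_T^{-1}\|\bs v_T\cdot\n\|_\dT^2\lesssim\oK_T^{-1}\|\bs v_T\|_T^2\le\|\K_T^{-1/2}\bs v_T\|_T^2$.
By \eqref{eq:G} and \eqref{eq:inv}, we have $\|\K_F^{1/2}(\bs G_F\ul q_F-\nabla q_F)\|_F^2\lesssim\tau_F\|q_\dF-q_F\|_\dF^2$.
Triangle inequalities and Assumption~\ref{ass:s} then give
\begin{equation}\label{eq:equiv}
\|\uv v_h\|_{U,h}^2\lesssim a_h(\uv v_h,\uv v_h)\lesssim\|\uv v_h\|_{U,h}^2,\qquad
\|\ul q_h^\Gamma\|_{\Gamma,h}^2\lesssim d_h(\ul q_h^\Gamma,\ul q_h^\Gamma)\lesssim\|\ul q_h^\Gamma\|_{\Gamma,h}^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
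Let $\ul y_h=(\uv v_h,q_h,\ul q_h^\Gamma)$, and call $\mathcal S$ the supremum in the statement.

\medskip\noindent\emph{Step 1: Flux and fracture pressure.}
Test with $(-\uv v_h,q_h,\ul q_h^\Gamma)$.
The terms in $b_h$ and $c_h$ cancel, and \eqref{eq:equiv} gives
\[
\|\uv v_h\|_{U,h}^2+\|\ul q_h^\Gamma\|_{\Gamma,h}^2\lesssim\mathcal S\|\ul y_h\|_{X,h}.
\]

\noindent\emph{Step 2: Bulk pressure.}
For all $\uv w_h\in\uv U_h$,
\[
b_h(\uv w_h,q_h)-c_h(\uv w_h,\ul q_h^\Gamma)=-\sum_{T\in\Th}(\bs w_T,\nabla q_T)_T+\sum_{F\in\Fh^*}(w_F,\jump{q_h,\ul q_h^\Gamma}_F)_F.
\]
Choose $\bs w_T:=-\K_T\nabla q_T$ and $w_F:=W_F^{-1}\jump{q_h,\ul q_h^\Gamma}_F$.
Then this expression and $\|\uv w_h\|_{U,h}^2$ are both equal to $\|(q_h,\ul q_h^\Gamma)\|_{\B,h}^2$.
Testing with $(\uv w_h,0,0)$ and using \eqref{eq:equiv}, we find $\|(q_h,\ul q_h^\Gamma)\|_{\B,h}\lesssim\mathcal S+\|\uv v_h\|_{U,h}$.

\medskip\noindent\emph{Step 3: Conclusion.}
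The two steps give $\|\ul y_h\|_{X,h}^2\lesssim\mathcal S\|\ul y_h\|_{X,h}+\mathcal S^2$, whence $\|\ul y_h\|_{X,h}\lesssim\mathcal S$.
\end{proof}

\subsection{Reduction of the unknowns}

The key observation is that the local Dirichlet problem for $A_T$ behaves as if the medium were isotropic with permeability $\oK_T$, although only the moments of degree $k$ are prescribed on the faces.

\begin{lemma}[Local coercivity]\label{lem:key}
For all $T\in\Th$ and $q\in\Poly^{k+1}(T)$, we have $\oK_Th_T^{-2}\|q\|_T^2\lesssim A_T((q,0),(q,0))$.
Consequently, $R_T$ is well defined and $1\le\beta_T\lesssim1$.
\end{lemma}

\begin{proof}
Let $\bs e$ be a unit eigenvector of $\K_T$ for the eigenvalue $\oK_T$.
Set $\bs G:=\bs G_T(q,0)$ and $g:=\pi_T^{k-1}q$, with $g:=0$ if $k=0$.
By \eqref{eq:G},
\[
(\bs G,\bs v)_T=-(g,\nabla\cdot\bs v)_T\qquad\forall\bs v\in\Poly^k(T)^d.
\]
Integrating $g$ in the direction $\bs e$, starting from a hyperplane that meets $T$, gives $\psi\in\Poly^k(T)$ with $\bs e\cdot\nabla\psi=g$.
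We have $\|\psi\|_T\lesssim h_T\|g\|_T$, because $T$ contains a ball of radius $\gtrsim h_T$.
The choice $\bs v=\psi\bs e$ yields $\|g\|_T\lesssim h_T\|\bs G\cdot\bs e\|_T$.
The choice $\bs v=\bs G$ yields $\|\bs G\|_T\lesssim h_T^{-1}\|g\|_T$.
One component of $\bs G$ thus controls all of them:
\[
\|\bs G\|_T\lesssim\|\bs G\cdot\bs e\|_T\le\oK_T^{-1/2}\|\K_T^{1/2}\bs G\|_T.
\]
Next, \eqref{eq:G} with $\bs v=\nabla q$ gives $\|\nabla q\|_T^2=(\bs G,\nabla q)_T+(q^\flat,\nabla q\cdot\n)_\dT$.
Hence $\|\nabla q\|_T\lesssim\|\bs G\|_T+h_T^{-1/2}\|q^\flat\|_\dT$.
Since $q$ and $q^\flat$ have the same mean on $\dT$, \eqref{eq:approx} with $l=0$ gives $\|q\|_T\lesssim h_T\|\nabla q\|_T+h_T^{1/2}\|q^\flat\|_\dT$.
These three bounds prove the first assertion.

By \eqref{eq:R}, the form $(R_T\phi,\psi^\sharp)_\dT=A_T((R_T\phi,0),(R_T\psi,0))$ is symmetric and nonnegative.
The first assertion and \eqref{eq:inv} give
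\[
\tau_T\|R_T\phi\|_\dT^2\lesssim(R_T\phi,\phi^\sharp)_\dT\le\|R_T\phi\|_\dT\|\phi\|_\dT.
\]
It follows that $\tau_T(R_T\phi,\phi^\sharp)_\dT\lesssim\|\phi\|_\dT^2$, that is, $\beta_T\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknowns}]
Since $R_T\phi=R_T\phi^\sharp$, we have $0\le(R_T\phi,\phi^\sharp)_\dT\le(\beta_T-1)\tau_T^{-1}\|\phi^\sharp\|_\dT^2$.
So \eqref{eq:sred} satisfies Assumption~\ref{ass:s} with $\eta=\max_T\beta_T\lesssim1$.

\medskip\noindent\emph{Step 1: The constitutive law.}
From the discrete solution, define
\[
\mu_T:=p_T^\flat-\tau_T^{-1}(\delta_T\uv u_T)^\flat\in\Poly^k(\dT),\qquad \widetilde p_T:=p_T+R_Tu_\dT\in\Poly^{k+1}(T).
\]
Since $(\delta_T\uv v_T)^\sharp=v_\dT^\sharp$, the definitions \eqref{eq:G} and \eqref{eq:sred} give
\begin{multline*}
m_T(\uv u_T,\uv v_T)-b_T(\uv v_T,p_T)\\
=(\K_T^{-1}\bs u_T+\bs G_T(p_T,\mu_T),\bs v_T)_T-(\mu_T,v_\dT^\flat)_\dT+(\beta_T\tau_T^{-1}u_\dT^\sharp-\widetilde p_T,v_\dT^\sharp)_\dT.
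\end{multline*}
We test \eqref{eq:s1} separately with the components $\bs v_T$, $v_\dT^\flat$, and $v_\dT^\sharp$.
The first test gives $\bs u_T=-\K_T\bs G_T(p_T,\mu_T)$.
The second shows that $\mu:=(\mu_T)_T$ lies in the space $M_h$ of families of face polynomials of degree $k$ that are single-valued on $\Fh^{\rm i}$ and zero on $\Fh^{\rm D}$.
The second and third tests also give
\begin{equation}\label{eq:faces}
\Lambda u_F^\flat=\jump{\mu,\ul p_h^\Gamma}_F^\flat\quad(F\in\Fh^\Gamma),\qquad
\widetilde W_Fu_F^\sharp=\jump{\widetilde p_h,\ul p_h^\Gamma}_F^\sharp\quad(F\in\Fh^*).
\end{equation}
Here $\widetilde W_F$ is $W_F$ with each $\tau_T^{-1}$ replaced by $\beta_T\tau_T^{-1}$, and $\jump{\mu,\ul p_h^\Gamma}_F:=(\mu_{T_1}-p_F,\mu_{T_2}-p_F)$.

\medskip\noindent\emph{Step 2: The local problems.}
For all $(q,\nu)\in\Poly^{k+1}(T)\times\Poly^k(\dT)$, Step 1 and \eqref{eq:G} give
\[
A_T((p_T,\mu_T),(q,\nu))=-(\bs u_T,\nabla q)_T+(u_\dT^\flat,q-\nu)_\dT.
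\]
Hence \eqref{eq:s2} implies
\begin{equation}\label{eq:local}
A_T((p_T,\mu_T),(q,\nu))+(u_\dT^\sharp,q)_\dT+(u_\dT^\flat,\nu)_\dT=(f,q)_T.
\end{equation}
Let $\mathsf P_T(\nu,g)\in\Poly^{k+1}(T)$ be defined by $A_T((\mathsf P_T(\nu,g),\nu),(q,0))=(g,q)_T$ for all $q\in\Poly^{k+1}(T)$.
It exists by Lemma~\ref{lem:key}.
Taking $\nu=0$ in \eqref{eq:local} and using \eqref{eq:R}, we find
\[
\widetilde p_T=\mathsf P_T(\mu_T,f).
\]
Thus $\widetilde p_T$ depends only on $\mu_T$ and $f$.
Given $\mu$ and $\ul p_h^\Gamma$, we therefore obtain $u_F^\sharp$ face by face from \eqref{eq:faces}, then $p_T=\widetilde p_T-R_Tu_\dT^\sharp$, and finally $\bs u_T$ and $u_\dT^\flat$.

\medskip\noindent\emph{Step 3: The global problem.}
For $\nu\in M_h$, write $\mathsf P\nu:=(\mathsf P_T(\nu_T,0))_T$ and $\mathsf P^f:=(\mathsf P_T(0,f))_T$.
Take $(q,\nu)=(\mathsf P\nu,\nu_T)$ in \eqref{eq:local}.
This pair is $A_T$-orthogonal to all pairs $(w,0)$, so $p_T$ may be replaced by $\mathsf P\mu$ in the first term.
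Sum over $T$, add \eqref{eq:s3}, and insert \eqref{eq:faces}.
For all $(\nu,\ul q_h^\Gamma)\in M_h\times\ul P_h^\Gamma$ we obtain
\begin{multline}\label{eq:reduced}
\sum_{T\in\Th}A_T((\mathsf P\mu,\mu_T),(\mathsf P\nu,\nu_T))+d_h(\ul p_h^\Gamma,\ul q_h^\Gamma)
+\sum_{F\in\Fh^\Gamma}\big(\Lambda^{-1}\jump{\mu,\ul p_h^\Gamma}_F^\flat,\jump{\nu,\ul q_h^\Gamma}_F^\flat\big)_F\\
+\sum_{F\in\Fh^*}\big(\widetilde W_F^{-1}\jump{\mathsf P\mu+\mathsf P^f,\ul p_h^\Gamma}_F^\sharp,\jump{\mathsf P\nu,\ul q_h^\Gamma}_F^\sharp\big)_F
=(f,\mathsf P\nu)_\Omega+(f_\Gamma,q_h^\Gamma)_\Gamma.
\end{multline}
Once the term in $\mathsf P^f$ is moved to the right, the form on the left is symmetric and nonnegative, with the stated stencil.

Suppose that its quadratic form vanishes at $(\nu,\ul q_h^\Gamma)$.
On each element, $\nu_T=(\mathsf P\nu)^\flat$ and $\nabla\mathsf P\nu=\bs G_T(\mathsf P\nu,\nu_T)=\bs 0$, so $\nu_T$ is constant on $\dT$.
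By \eqref{eq:equiv}, $\ul q_F$ is constant on each fracture face, and the third term of \eqref{eq:reduced} identifies this constant with the two neighbouring ones.
All constants are then equal, and they vanish because of the Dirichlet faces.
The form is therefore positive definite, and \eqref{eq:reduced} determines $(\mu,\ul p_h^\Gamma)$.
Finally, the polynomials $p_F$ on different fracture faces are not coupled to one another, so a face-by-face Schur complement eliminates them.
\end{proof}

\section{Error analysis}\label{sec:err}

We first give a meaning to the face moments of the exact flux.
The technique is that of \cite{EG}.
We include a proof, with an explicit lifting, because we need it on polytopal cells and on the fracture network.

\begin{lemma}[Moments of the flux]\label{lem:flux}
Under the assumptions of Theorem~\ref{thm:error}, there are $\widehat u_\dX\in\Poly^{k+1}(\dX)$, one for each cell $X$, with restrictions $\widehat u_{XY}$ to the sides $Y$, such that:
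\begin{enumerate}
\item[(a)] $-(\bs u^X,\nabla w)_X+(\widehat u_\dX,w)_\dX=(f^X,w)_X$ for all $w\in\Poly^{k+1}(X)$;
\item[(b)] $\widehat{\uv u}_h\in\uv U_h$, $\widehat u_F=\pi_F^{k+1}\bs j$ for $F\in\Fh^\Gamma$, and $\sum_{F\in\Fh^\Gamma:\,E\subset\dF}\widehat u_{FE}=0$ for $E\in\Eh\setminus\Eh^{\rm D}$;
\item[(c)] $\widehat\delta_X:=\widehat u_\dX-(\pi_X^k\bs u^X)\cdot\n$ satisfies $\tau_X^{-1/2}\|\widehat\delta_X\|_\dX\lesssim\Theta_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r'<2$ be the exponent conjugate to $r$.

\medskip\noindent\emph{Step 1: A lifting.}
Let $Y$ be a side of $X$, and let $S$ be a simplex of the triangulation of $X$ with a facet $S_0\subset Y$.
Let $\ell_0,\dots,\ell_{d_X}$ be its barycentric coordinates, with $\ell_0=0$ on $S_0$, and put $\ell:=\min_{i\ge1}\ell_i$.
The function $\vartheta_{S_0}:=\ell/(\ell+\ell_0)$ takes values in $[0,1]$, equals $1$ on $S_0$, and vanishes on the other facets of $S$.
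We extend it by zero to $X$.
It satisfies $|\nabla\vartheta_{S_0}|\lesssim h_X^{-1}(\ell+\ell_0)^{-1}$.
Each function $\ell_i+\ell_0$ vanishes only on a face of $S$ of codimension two (or nowhere, if $d_X=1$), so $\int_S(\ell+\ell_0)^{-r'}\lesssim|S|$.

Extend $\phi\in\Poly^{k+1}(Y)$ as a constant in the normal direction, and set $\mathcal L_{XY}\phi:=\phi\sum_{S_0\subset Y}\vartheta_{S_0}$.
This bounded function belongs to $W^{1,r'}(X)$, and its trace is $\phi$ on $Y$ and zero on the other sides.
Since $\|\phi\|_{L^\infty(X)}+h_X\|\nabla\phi\|_{L^\infty(X)}\lesssim(h_X/|X|)^{1/2}\|\phi\|_Y$, we have
\begin{equation}\label{eq:lift}
\|\mathcal L_{XY}\phi\|_X\lesssim h_X^{1/2}\|\phi\|_Y,\qquad
\|\nabla\mathcal L_{XY}\phi\|_{L^{r'}(X)}\lesssim h_X^{-1/2}|X|^{\frac12-\frac1r}\|\phi\|_Y.
\end{equation}
We define $\widehat u_{XY}\in\Poly^{k+1}(Y)$ by
\begin{equation}\label{eq:hatu}
(\widehat u_{XY},\phi)_Y:=(\bs u^X,\nabla\mathcal L_{XY}\phi)_X+(f^X,\mathcal L_{XY}\phi)_X\qquad\forall\phi\in\Poly^{k+1}(Y).
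\end{equation}

\noindent\emph{Step 2: Proof of (a) and (b).}
Let $q$ be, on each element, a sum of polynomials and liftings, with no jumps across $\Fh^{\rm i}$ and zero trace on $\Fh^{\rm D}$.
Let $\chi_t$ be a Lipschitz cutoff with $0\le\chi_t\le1$ and $|\nabla\chi_t|\le1/t$, which vanishes within distance $t$ of the $(d-2)$-skeleton of the submesh and equals $1$ beyond distance $2t$.
Then $\chi_tq\in P_\B$, and $\|\nabla\chi_t\|_{L^{r'}}=O(t^{2/r'-1})\to0$ as $t\to0$.
Testing \eqref{eq:weak} with $(\chi_tq,0)$ and passing to the limit gives the first of the identities
\begin{gather*}
\sum_{T\in\Th}\big[(\bs u,\nabla q)_T+(f,q)_T\big]=(j_1,q_1)_\Gamma+(j_2,q_2)_\Gamma,\\
\sum_{F\in\Fh^\Gamma}\big[(\bs u^F,\nabla q_\Gamma)_F+(f^F,q_\Gamma)_F\big]=0.
\end{gather*}
The second holds for functions $q_\Gamma$ of the same type on $\Gamma$ that are single-valued on $\Eh$ and vanish on $\Eh^{\rm D}$.
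It is obtained in the same way, with a cutoff around the vertices if $d=3$ and without cutoff if $d=2$.

For (a), use the function equal to $w-\sum_Y\mathcal L_{XY}(w_{|Y})$ on $X$ and to zero elsewhere.
For the conditions in (b) on a bulk interface, a Neumann face, or a member of $\Eh$, use the lifting of $\phi$ into all the cells that have it as a side.
For the condition on a fracture face $F$, use $\mathcal L_{T_iF}\phi$ on $T_i$ alone, for $i=1,2$.

\medskip\noindent\emph{Step 3: Proof of (c).}
Let $\bs\rho:=\bs u^X-\pi_X^k\bs u^X$ and $g:=\nabla\cdot\bs\rho=f^X-\nabla\cdot\pi_X^k\bs u^X$.
Since $\K_X$ is constant, $\bs\rho=-\K_X(\nabla p^X-\pi_X^k\nabla p^X)$.
H\"older's inequality and the $L^r$-boundedness of $\pi_X^k$ give
\[
\|\bs\rho\|_X\le|X|^{\frac12-\frac1r}\|\bs\rho\|_{L^r(X)}\lesssim\oK_X^{1/2}\Theta_X.
\]
Let $g_0:=\pi_X^{k+1}g$, so that $g-g_0=f^X-\pi_X^{k+1}f^X$.
On a simplex $S\subset X$ with bubble function $b_S:=\ell_0\cdots\ell_{d_X}$,
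\[
\|g_0\|_S^2\lesssim(g_0,b_Sg_0)_S=(g_0-g,b_Sg_0)_S-(\bs\rho,\nabla(b_Sg_0))_S\lesssim\big(\|g-g_0\|_S+h_X^{-1}\|\bs\rho\|_S\big)\|g_0\|_S.
\]
Hence $h_X\|g\|_X\lesssim\oK_X^{1/2}\Theta_X$.
Subtracting Green's formula for $\pi_X^k\bs u^X$ from \eqref{eq:hatu} and using \eqref{eq:lift}, we get
\[
(\widehat\delta_X,\phi)_Y=(\bs\rho,\nabla\mathcal L_{XY}\phi)_X+(g,\mathcal L_{XY}\phi)_X\lesssim\tau_X^{1/2}\Theta_X\|\phi\|_Y.
\]
Take $\phi=\widehat\delta_X$ and sum over the sides, whose number is $\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
For $\ul y_h=(\uv v_h,q_h,\ul q_h^\Gamma)\in\ul X_h$, introduce the consistency error and a seminorm:
\begin{gather*}
\mathcal R(\ul y_h):=\mathcal A_h(\widehat{\ul x}_h,\ul y_h)-(f,q_h)_\Omega-(f_\Gamma,q_h^\Gamma)_\Gamma,\\
|\ul y_h|_*^2:=\sum_{T\in\Th}\tau_T^{-1}\|\delta_T\uv v_T\|_\dT^2+\sum_{F\in\Fh^\Gamma}\tau_F\|q_\dF-q_F\|_\dF^2.
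\end{gather*}
By \eqref{eq:equiv}, $|\ul y_h|_*\lesssim\|\ul y_h\|_{X,h}$.
By \eqref{eq:scheme}, $\mathcal A_h(\ul x_h-\widehat{\ul x}_h,\ul y_h)=-\mathcal R(\ul y_h)$.

\medskip\noindent\emph{Step 1: Consistency in the bulk.}
The terms of $\mathcal R$ that contain $q_h$ vanish by Lemma~\ref{lem:flux}(a), because $\nabla q_T\in\Poly^k(T)^d$.
For the terms that contain $\uv v_h$, note that $(\K_T^{-1}\widehat{\bs u}_T,\bs v_T)_T=-(\nabla p,\bs v_T)_T$ and $(p-\widehat p_T,\nabla\cdot\bs v_T)_T=0$.
An integration by parts then gives
\begin{align*}
b_T(\uv v_T,\widehat p_T)-(\K_T^{-1}\widehat{\bs u}_T,\bs v_T)_T
&=(\nabla(p-\widehat p_T),\bs v_T)_T+(v_\dT,\widehat p_T)_\dT\\
&=(v_\dT,p)_\dT-(p-\widehat p_T,\delta_T\uv v_T)_\dT.
\end{align*}
When we sum $(v_\dT,p)_\dT$ over $T$, only the fracture faces contribute.
By $\Lambda\bs j=\jump{p,p_\Gamma}$ and Lemma~\ref{lem:flux}(b),
\[
\sum_{T\in\Th}(v_\dT,p)_\dT=\sum_{F\in\Fh^\Gamma}(\Lambda\widehat u_F,v_F)_F+c_h(\uv v_h,\widehat{\ul p}{}_h^\Gamma).
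\]
All the coupling terms therefore cancel exactly, and
\begin{equation}\label{eq:R1}
\mathcal R(\uv v_h,q_h,0)=-\sum_{T\in\Th}\big[s_T(\widehat\delta_T,\delta_T\uv v_T)+(p-\widehat p_T,\delta_T\uv v_T)_\dT\big].
\end{equation}

\noindent\emph{Step 2: Consistency in the fracture.}
By Lemma~\ref{lem:flux}(b),
\[
\mathcal R(0,0,\ul q_h^\Gamma)=\sum_{F\in\Fh^\Gamma}\big[d_F(\widehat{\ul p}_F,\ul q_F)-(f^F,q_F)_F\big].
\]
The second expression in \eqref{eq:G} shows that $\K_F\bs G_F\widehat{\ul p}_F=-\pi_F^k\bs u^F$.
The first expression and Lemma~\ref{lem:flux}(a) then give
\begin{align*}
(\K_F\bs G_F\widehat{\ul p}_F,\bs G_F\ul q_F)_F-(f^F,q_F)_F
&=-((\pi_F^k\bs u^F)\cdot\n,q_\dF-q_F)_\dF-(\widehat u_\dF,q_F)_\dF\\
&=(\widehat\delta_F,q_\dF-q_F)_\dF-(\widehat u_\dF,q_\dF)_\dF.
\end{align*}
The last term sums to zero over $\Fh^\Gamma$, by Lemma~\ref{lem:flux}(b).
Hence
\begin{equation}\label{eq:R2}
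\mathcal R(0,0,\ul q_h^\Gamma)=\sum_{F\in\Fh^\Gamma}\big(\widehat\delta_F+\tau_F(\widehat p_\dF-\widehat p_F),q_\dF-q_F\big)_\dF.
\end{equation}

\noindent\emph{Step 3: Proof of (i).}
By \eqref{eq:approx} and H\"older's inequality, $\tau_X^{1/2}\|p^X-\widehat p_X\|_\dX\lesssim\Theta_X$ on every cell.
Since $\widehat p_\dF-\widehat p_F$ is the projection of $p_\Gamma-\widehat p_F$ onto $\Poly^{k+1}(\dF)$, we also have $\tau_F^{1/2}\|\widehat p_\dF-\widehat p_F\|_\dF\lesssim\Theta_F$.
Together with Lemma~\ref{lem:flux}(c), \eqref{eq:R1}, and \eqref{eq:R2}, this gives
\begin{equation}\label{eq:cons.final}
|\mathcal R(\ul y_h)|\lesssim\Theta_h(p,p_\Gamma)\,|\ul y_h|_*,\qquad |\widehat{\ul x}_h|_*\lesssim\Theta_h(p,p_\Gamma).
\end{equation}
Theorem~\ref{thm:stability} now yields $\|\ul x_h-\widehat{\ul x}_h\|_{X,h}\lesssim\Theta_h(p,p_\Gamma)$.
The other terms of $\mathrm{err}_h$ follow from the triangle inequality and the bounds
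\[
\|\K_T^{-1/2}(\bs u-\widehat{\bs u}_T)\|_T=\|\K_T^{1/2}(\nabla p-\pi_T^k\nabla p)\|_T\le\Theta_T,\qquad
\|\K_X^{1/2}\nabla(p^X-\widehat p_X)\|_X\lesssim\Theta_X.
\]

\noindent\emph{Step 4: Proof of (ii).}
Choose $r\in(2,4]$ with $1/r\ge1/2-s/d$.
The Bramble--Hilbert lemma for real exponents \cite{DS} and the Sobolev embedding on the simplices of $X$ provide $w\in\Poly^{k+1}(X)$ such that
\[
|X|^{\frac12-\frac1r}\|\nabla(p^X-w)\|_{L^r(X)}\lesssim h_X^s|p^X|_{H^{1+s}(X)}.
\]
This settles the case $s<1$.
For $s\ge1$, the same $w$ satisfies $h_X|p^X-w|_{H^2(X)}\lesssim h_X^s|p^X|_{H^{1+s}(X)}$, so that
\[
h_X\|f^X-\pi_X^{k+1}f^X\|_X\le h_X\|\nabla\cdot(\K_X\nabla(p^X-w))\|_X\lesssim\oK_Xh_X^s|p^X|_{H^{1+s}(X)}.
\]
Thus $\Theta_X\lesssim\oK_X^{1/2}h_X^s|p^X|_{H^{1+s}(X)}$, and \eqref{eq:main} follows from (i).

\medskip\noindent\emph{Step 5: Proof of (iii).}
Let $\widehat{\ul z}_h$ and $\mathcal R_z$ be the interpolate and the consistency error associated with $(z,z_\Gamma)$, and let $\ul e_h:=\ul x_h-\widehat{\ul x}_h$.
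By the symmetry of $\mathcal A_h$,
\[
(g,p_h-\widehat p_h)_\Omega+(g_\Gamma,p_h^\Gamma-\widehat p_h^\Gamma)_\Gamma=\mathcal A_h(\widehat{\ul z}_h,\ul e_h)-\mathcal R_z(\ul e_h)=-\mathcal R(\widehat{\ul z}_h)-\mathcal R_z(\ul e_h).
\]
We conclude by applying \eqref{eq:cons.final} to both solutions and using (i).
\end{proof}

\end{document}
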